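\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The Bohr radius of $\DD^n$]{The Bohr radius of the polydisk\\ from Parseval and Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bohr radius; Sidon constant; Bohnenblust--Hille inequality}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bayart, Pellegrino and Seoane-Sep\'ulveda that the Bohr radius of $\DD^n$ is equivalent to $\sqrt{(\log n)/n}$. The proof compares the $L^2$ norms of three consecutive powers of a homogeneous polynomial, and it does not use the Bohnenblust--Hille inequality.
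\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $f=\sum_\alpha a_\alpha z^\alpha$ on $\CC^n$, write $\|f\|_\infty=\sup_{\DD^n}|f|$. The Bohr radius $K_n$, introduced by Boas and Khavinson \cite{BK}, is the largest $r$ for which
$$\sum_\alpha |a_\alpha|r^{|\alpha|}\leq\|f\|_\infty$$
holds for every such $f$. Its asymptotic behaviour was found in several steps.
\begin{itemize}
\item Boas and Khavinson proved that $K_n\geq 1/(3\sqrt n)$ and $\limsup K_n\sqrt{n/\log n}\leq1$.
\item After an improvement of the lower bound by Defant and Frerick \cite{DF}, the order of magnitude $\sqrt{(\log n)/n}$ was established in \cite{OOS,DFOOS}.
\item Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} obtained $K_n\sim\sqrt{(\log n)/n}$.
\item Pellegrino and Teixeira \cite[Theorem D]{PT} recently added a remainder term.
\end{itemize}
Our purpose is to give an elementary proof of the theorem of \cite{BPS}. The remainder of \cite{PT} comes at no extra cost.

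\begin{theorem}\label{THMMAIN}
As $n\to+\infty$,
$$K_n=\sqrt{\frac{\log n}{n}}\left(1+O\left(\frac{\log\log n}{\log n}\right)\right).$$
In particular, $K_n\sim\sqrt{(\log n)/n}$.
\end{theorem}

The difficulty lies in the lower bound. The proofs known to us derive it from the Bohnenblust--Hille inequality \cite{BH}: for all $n$ and all $m$-homogeneous $P=\sum_{|\alpha|=m}a_\alpha z^\alpha$ on $\CC^n$,
\begin{equation}\label{EQBH}
\Big(\sum_{|\alpha|=m}|a_\alpha|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}\leq D_m\|P\|_\infty .
\end{equation}
This route requires the best constants $D_m$ to be subexponential. In \cite{BPS}, that is deduced from a generalized Blei inequality, the multilinear version of (\ref{EQBH}), hypercontractivity and Harris's polarization estimate. In \cite{PT}, a polynomial bound is deduced from Blei's inequality, hypercontractivity, random splittings of the variables and a weighted bootstrap.

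None of these tools is needed for Theorem \ref{THMMAIN}. Let $N_m=\binom{n+m-1}{m}$ be the number of monomials of degree $m$, and let $H_n=1+\frac12+\dots+\frac1n$. The trivial bound for $\sum|a_\alpha|$ is $\sqrt{N_m}\,\|P\|_\infty$. Using only Parseval's identity and the Cauchy--Schwarz inequality, we show that
\begin{equation}\label{EQSIDON}
\sum_{|\alpha|=m}|a_\alpha|\leq\sqrt{mH_nN_{m-1}}\;\|P\|_\infty .
\end{equation}
For $n>m^2$, estimates of this shape are known with $\sqrt{mH_n}$ replaced by $C^m$ \cite[Theorem 1]{OOS} or by a constant times a fixed power of $m$ \cite[Theorem C]{PT}. Unlike those factors, ours depends on $n$, but a logarithmic loss is harmless for the Bohr radius. Moreover, (\ref{EQSIDON}) holds for all $m$ and $n$, so all the degrees can be summed at once.

We prove (\ref{EQSIDON}) in Section \ref{SECPOWERS} and Theorem \ref{THMMAIN} in Section \ref{SECBOHR}. Section \ref{SECBH} is an independent complement. It shortens an argument of \cite{PT} so as to recover also the second result of \cite{BPS}, the subexponential growth of $D_m$.

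\section{A new look at the powers of a homogeneous polynomial}\label{SECPOWERS}

We denote by $\|\cdot\|_p$ the norm of $L^p(\TT^n)$ for the normalized Haar measure, and we put $\supp\alpha=\{j;\ \alpha_j\neq0\}$. The next result says that most of the $\ell^2$ mass of a bounded homogeneous polynomial is carried by monomials which meet a small set of variables.

\begin{theorem}\label{THMPOWERS}
Let $m\geq1$ and let $P=\sum_{|\alpha|=m}a_\alpha z^\alpha$ be a polynomial on $\CC^n$. For $k\geq0$, set
$$\delta_k=\min_{\substack{S\subset\{1,\dots,n\}\\ \#S\leq km}}\ \sum_{\supp\alpha\cap S=\emptyset}|a_\alpha|^2 .$$
Then $\sum_{k\geq0}\delta_k\leq\|P\|_\infty^2$.
\end{theorem}

\begin{proof}
We may assume that $P\neq0$, so that the numbers $I_k=\|P^k\|_2^2$ are positive. Fix $k\geq1$, write $P^k=\sum_{|\beta|=km}b_\beta z^\beta$ and consider, on $\TT^n$,
$$F=\overline P\,P^k=\sum_{\alpha,\beta}\overline{a_\alpha}\,b_\beta\, z^{\beta-\alpha}.$$
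Split $F=F_++F_-$, where $F_-$ collects the frequencies having at least one negative coordinate. Since $|F|=|P|^{k+1}$, we have $I_{k+1}=\|F_+\|_2^2+\|F_-\|_2^2$.

The polynomial $P^{k-1}$ is orthogonal to $F_-$. Hence $\langle F_+,P^{k-1}\rangle=\langle F,P^{k-1}\rangle=I_k$, and the Cauchy--Schwarz inequality gives
$$\|F_+\|_2^2\geq I_k^2/I_{k-1}.$$

Next, let $\alpha$ and $\beta$ have disjoint supports. The frequency $\beta-\alpha$ has a negative coordinate, and no other pair in the sum produces it. Indeed, if $\beta'-\alpha'=\beta-\alpha$, then $\alpha'_j=\alpha_j+\beta'_j\geq\alpha_j$ for all $j\in\supp\alpha$. As $|\alpha'|=|\alpha|$, this forces $\alpha'=\alpha$ and then $\beta'=\beta$. By Parseval's identity, and because $\#\supp\beta\leq km$,
$$\|F_-\|_2^2\geq\sum_\beta|b_\beta|^2\sum_{\supp\alpha\cap\supp\beta=\emptyset}|a_\alpha|^2\geq\delta_kI_k .$$

Adding the two estimates and dividing by $I_k$, we get
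$$\frac{I_{k+1}}{I_k}\geq\frac{I_k}{I_{k-1}}+\delta_k .$$
Since $I_1/I_0=\delta_0$, it follows that $\delta_0+\dots+\delta_k\leq I_{k+1}/I_k\leq\|P\|_\infty^2$ for every $k$.
\end{proof}

\begin{corollary}\label{CORSIDON}
Inequality (\ref{EQSIDON}) holds for all $m,n\geq1$.
\end{corollary}

\begin{proof}
Each variable divides exactly $N_{m-1}$ monomials of degree $m$. Put $L=mN_{m-1}$, so that $N_m\leq nL$. List the numbers $|a_\alpha|$ in nonincreasing order, complete the list with zeros, and cut it into $n$ consecutive blocks of length $L$. Let $u_j$ be the $\ell^2$ norm of the $j$-th block.

A set of at most $km$ variables meets at most $kL$ monomials, so $\delta_k\geq\sum_{j>k}u_j^2$. Summing over $k\geq0$, we obtain $\sum_j ju_j^2\leq\|P\|_\infty^2$ from Theorem \ref{THMPOWERS}. Two applications of the Cauchy--Schwarz inequality now give
$$\sum_{|\alpha|=m}|a_\alpha|\leq\sqrt L\sum_{j=1}^nu_j\leq\sqrt{LH_n}\Big(\sum_{j=1}^nju_j^2\Big)^{1/2}\leq\sqrt{LH_n}\,\|P\|_\infty .$$
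\end{proof}

\begin{remark}
Theorem \ref{THMPOWERS} was suggested by Bombieri's inequality for products of homogeneous polynomials \cite{BBEM} and by Reznick's identity \cite{Re}. For the complex Gaussian measure, that identity yields the same recursion with $I_1$ in place of $\delta_k$, and hence the known inequality $I_k\geq k!\,I_1^k$ (see for instance \cite[Lemma 3.2]{Gh}). On the torus we keep only the pairs of monomials with disjoint supports. We are not aware of an earlier occurrence of the resulting inequality.
\end{remark}

\section{Application: the asymptotic behaviour of the Bohr radius}\label{SECBOHR}

We now prove Theorem \ref{THMMAIN}. Throughout, $n$ is large and $\lambda=\log n$.

\subsection*{The lower bound}
Let $f=\sum_\alpha a_\alpha z^\alpha$ satisfy $\|f\|_\infty\leq1$, and let $P_m$ be its $m$-homogeneous part. We may assume that $a_0\geq0$. We first recall Carath\'eodory's classical argument. For $z\in\DD^n$, the function $\zeta\mapsto1-\operatorname{Re}f(\zeta z)$ is nonnegative on $\TT$ and has mean $1-a_0$. For $m\geq1$, its $m$-th Fourier coefficient is $-P_m(z)/2$. Therefore $\|P_m\|_\infty\leq2(1-a_0)$, and Corollary \ref{CORSIDON} gives
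$$\sum_\alpha|a_\alpha|r^{|\alpha|}\leq a_0+2(1-a_0)\sigma,\qquad\text{where}\quad\sigma=\sum_{m\geq1}r^m\sqrt{mH_nN_{m-1}} .$$
Thus $K_n\geq r$ as soon as $\sigma\leq1/2$.

Take $r=t\sqrt{\lambda/n}$ with $0<t<1$. By the Cauchy--Schwarz inequality and the binomial series,
$$\sigma^2\leq r^2H_n\sum_{m\geq1}mt^{m-1}\sum_{m\geq1}N_{m-1}\Big(\frac{t\lambda}n\Big)^{m-1}=\frac{r^2H_n}{(1-t)^2}\Big(1-\frac{t\lambda}n\Big)^{-n}.$$
The last factor is $\exp(t\lambda+O(\lambda^2/n))$, uniformly in $t$, so it is at most $2n^t$. Since $H_n\leq1+\lambda$,
$$\sigma^2\leq\frac{2\lambda(1+\lambda)}{(1-t)^2}\,n^{t-1}.$$
This tends to zero for each fixed $t<1$. It also does for $t=1-4(\log\lambda)/\lambda$, because then $n^{t-1}=\lambda^{-4}$ and the bound is $O((\log\lambda)^{-2})$. Hence, for large $n$,
$$K_n\geq\Big(1-\frac{4\log\log n}{\log n}\Big)\sqrt{\frac{\log n}n}.$$

\subsection*{The upper bound}
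This half is due to Boas and Khavinson \cite{BK}, who used the Kahane--Salem--Zygmund inequality. We include a direct version of their argument. It relies on Hoeffding's inequality \cite{Ho}: for independent uniform signs $\varepsilon_i$, real numbers $v_i$ with $\sum v_i^2\leq B$, and $s>0$,
$$\mathbb P\Big(\Big|\sum\varepsilon_iv_i\Big|\geq s\Big)\leq2e^{-s^2/(2B)}.$$

Let $m=\lceil\lambda\rceil$, let $B=\binom nm$, and choose at random the signs in
$$P(z)=\sum_{\substack{A\subset\{1,\dots,n\}\\ \#A=m}}\varepsilon_A\prod_{j\in A}z_j .$$
Treating real and imaginary parts separately, we get $\mathbb P(|P(z)|\geq s)\leq4e^{-s^2/(4B)}$ for each $z\in\TT^n$. Let $\Omega$ be the set of $m$-th roots of unity and take $s^2=8Bn\log m$. Since $4m^n\cdot m^{-2n}<1$, some choice of signs gives $|P|\leq s$ on $\Omega^n$.

As $P$ is affine in each variable, the same bound holds on $(\operatorname{conv}\Omega)^n$, which contains $c\,\DD^n$ for $c=\cos(\pi/m)$. By homogeneity, $BK_n^m\leq\|P\|_\infty\leq c^{-m}s$. Using $n\leq e^m$, the inequality $B\geq(n-m)^m/m!$ and Stirling's formula, we conclude that
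$$K_n^2\leq\frac1{c^2}\Big(\frac{8n\log m}{B}\Big)^{1/m}\leq\frac{e\,(8\,m!\log m)^{1/m}}{c^2(n-m)}=\frac mn\Big(1+O\Big(\frac{\log m}m\Big)\Big).$$
Since $m=\log n+O(1)$, Theorem \ref{THMMAIN} is proved.\qed

\section{Complement: the growth of the Bohnenblust--Hille constants}\label{SECBH}

Theorem 1.1 of \cite{BPS} states that for each $\kappa_2>1$ there is $\kappa_1$ such that $D_m\leq\kappa_1\exp(\kappa_2\sqrt{m\log m})$ for all $m$. We did not need it above, but it follows from the next bound, whose logarithm is $O(\log^2m)$.

\begin{theorem}\label{THMBH}
For every $m\geq1$, $D_m\leq(6m^3)^{\lceil\log_2m\rceil}$.
\end{theorem}

This is weaker than the polynomial bound of Pellegrino and Teixeira, and the scheme of the proof is that of their quasipolynomial bound \cite[Section 3]{PT}. We simplify it in two places. The standard fourth moment argument replaces hypercontractivity, and a different random substitution treats all monomials alike, with a single bidegree. Put $p_k=2k/(k+1)$.

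\begin{lemma}\label{LEMBLOCK}
Let $k,l\geq1$, $m=k+l$ and $R(x,y)=\sum_{|\beta|=k,\,|\gamma|=l}c_{\beta\gamma}x^\beta y^\gamma$. Then
$$\|c\|_{\ell^{p_m}}\leq2\max(D_k,D_l)\|R\|_\infty .$$
\end{lemma}

\begin{proof}
Let $Q$ be $l$-homogeneous. A monomial of degree $2l$ has at most $4^l$ divisors, so the Cauchy--Schwarz inequality, applied to each coefficient of $Q^2$, gives $\|Q\|_4^4\leq4^l\|Q\|_2^4$. By H\"older's inequality, $\|Q\|_2^{k+2}\leq\|Q\|_{p_k}^k\|Q\|_4^2$. Hence $\|Q\|_2\leq2^{l/k}\|Q\|_{p_k}$.

Write $R=\sum_\beta Q_\beta(y)x^\beta$. Applying (\ref{EQBH}) in degree $k$ for each fixed $y$, we get
$$X:=\Big(\sum_\beta\Big(\sum_\gamma|c_{\beta\gamma}|^2\Big)^{p_k/2}\Big)^{1/p_k}\leq2^{l/k}\Big(\int_{\TT^n}\sum_\beta|Q_\beta(y)|^{p_k}dy\Big)^{1/p_k}\leq2^{l/k}D_k\|R\|_\infty .$$
In the same way, $Y:=\big(\sum_\gamma(\sum_\beta|c_{\beta\gamma}|^2)^{p_l/2}\big)^{1/p_l}\leq2^{k/l}D_l\|R\|_\infty$. Now
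$$\frac1{p_m}=\frac km\cdot\frac1{p_k}+\frac lm\cdot\frac12=\frac km\cdot\frac12+\frac lm\cdot\frac1{p_l}.$$
H\"older's inequality, first in $\gamma$ and then in $\beta$, followed by Minkowski's inequality, gives
$$\|c\|_{\ell^{p_m}}\leq X^{k/m}\Big(\sum_\beta\Big(\sum_\gamma|c_{\beta\gamma}|^{p_l}\Big)^{2/p_l}\Big)^{l/(2m)}\leq X^{k/m}Y^{l/m},$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMBH}]
Let $m\geq2$, $k=\lfloor m/2\rfloor$, $l=\lceil m/2\rceil$ and $P=\sum_{|\alpha|=m}a_\alpha z^\alpha$. Choose independently colours $\chi_1,\dots,\chi_n,s$ uniform in $\{1,\dots,m^2\}$, and $t$ uniform in $[0,1]$. In $P$, substitute
$$z_j=x_j\ \text{ if }\chi_j<s,\qquad z_j=tx_j+(1-t)y_j\ \text{ if }\chi_j=s,\qquad z_j=y_j\ \text{ if }\chi_j>s.$$
Let $R$ be the part of the result which has degree $k$ in $x$. The substitution maps $\DD^n\times\DD^n$ into $\DD^n$, and $R$ is obtained by replacing $x$ with $\zeta x$ and averaging against $\zeta^{-k}$ over $\TT$. So $\|R\|_\infty\leq\|P\|_\infty$.

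The monomial $x^\beta y^\gamma$ can only come from $z^{\beta+\gamma}$. Its coefficient in $R$ is therefore $a_{\beta+\gamma}w_{\beta\gamma}$, where $w_{\beta\gamma}\geq0$ depends only on the substitution. Let $w_\alpha$ be the largest $w_{\beta\gamma}$ with $\beta+\gamma=\alpha$ and $|\beta|=k$. By Lemma \ref{LEMBLOCK},
\begin{equation}\label{EQW}
\sum_\alpha|a_\alpha|^{p_m}w_\alpha^{p_m}\leq\big(2\max(D_k,D_l)\|P\|_\infty\big)^{p_m}.
\end{equation}

Fix $\alpha$. With probability at least $1-\binom m2/m^2\geq1/2$, the variables of $z^\alpha$ have distinct colours. In that case, list the $m$ factors of $z^\alpha$ by increasing colour. Let $z_j$ be the $k$-th factor, and let $b$ count its occurrences among the first $k$. With conditional probability $m^{-2}$ we have $s=\chi_j$, and then $w_\alpha=\binom{\alpha_j}bt^b(1-t)^{\alpha_j-b}$, whose mean over $t$ is $1/(\alpha_j+1)$. Thus
$$\mathbb Ew_\alpha\geq\frac1{2m^2(m+1)}\geq\frac1{3m^3}.$$
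Taking expectations in (\ref{EQW}) and using Jensen's inequality, we obtain $D_m\leq6m^3\max(D_k,D_l)$. Since $D_1=1$ and $\lceil\log_2l\rceil=\lceil\log_2m\rceil-1$, the theorem follows by induction.
\end{proof}

\end{document}
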